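# Within a Factor of Two: The Linkage Principle for Risk-Averse Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linkage principle says that a seller gains from releasing information, and from running an English rather than a second-price auction. Milgrom and Weber (1982) prove it under risk neutrality and constant absolute risk aversion. We find every smooth utility function for which it holds in their affiliated model. It holds at all levels of wealth and stakes if and only if absolute risk aversion varies by at most a factor of two, and at given wealth and stakes if and only if a simple inequality holds for two-outcome lotteries. With pure common values and constant relative risk aversion $\gamma$, it holds for all stakes below the bidders' wealth if and only if $\gamma\le 2$. In first-price auctions, disclosure can lower revenue for every strictly concave utility.

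***Keywords:*** Auctions; Linkage Principle; Affiliation; Risk Aversion; Disclosure

***JEL Classifications:*** D44; D81; D82

## 1 Introduction

*Disclosure* is one of the few decisions on which auction theory gives a seller unambiguous advice. When information is affiliated, she should publish what she knows in a second-price auction. She should do the same in an English auction. And she should prefer the English auction, in which bidders watch each other drop out. These three statements, which we call the *linkage principle*, are due to Milgrom and Weber (1982).

One might expect risk aversion to strengthen the advice, since information removes risk. Milgrom and Weber show that this reasoning is unreliable: information always raises average willingness to pay only under constant absolute risk aversion (CARA). Accordingly, they extend the linkage principle to CARA bidders and no further. To our knowledge, that remains the extent of the general result. It leaves out every bidder whose risk aversion falls with wealth, including those with constant relative risk aversion (CRRA).

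Their negative result does not settle the auction question, however, because it allows information of any kind. In the affiliated model, each signal is ordered from bad news to good news. For which utility functions, then, is the linkage principle true?

This paper gives a complete answer. Theorem 3.1 shows that the three statements stand or fall together, and that they are equivalent to one inequality: a bidder's average risk aversion over a two-outcome, break-even gamble is at most twice her risk aversion at any outcome that can occur alongside it. In particular, *the linkage principle holds at all levels of wealth and stakes if and only if absolute risk aversion varies by at most a factor of two.* When the inequality fails, secrecy can strictly benefit the seller and the second-price auction can strictly beat the English auction.

We then turn to pure common values, where news is ordered by likelihood ratios and more utility functions qualify. Theorem 4.1 characterizes them. Theorem 4.2 shows that CRRA bidders obey the linkage principle at all stakes below their wealth if and only if relative risk aversion is at most two. First-price auctions are different. There, Proposition 4.3 shows that disclosure can lower revenue for every strictly concave utility, CARA included.

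**Applications:** We apply the characterization in three ways. First, under decreasing absolute and increasing relative risk aversion, the linkage principle holds whenever the object is worth at most half of a bidder's wealth, and one half is sharp. Second, in the general model every CRRA utility violates it at high enough stakes. Third, when it holds, full disclosure is better than any partial disclosure.

### 1.1 Related Work

The closest work is Section 8 of Milgrom and Weber (1982), which we recall in §2.1. We use their model and equilibria. We also use their two-step argument, which compares willingness to pay conditional on a tie and then invokes affiliation. Our contribution is to determine exactly when the first step works and to show that the conclusion fails otherwise.

Maskin and Riley (1984) and Matthews (1987) compare auction formats with risk-averse bidders, and Vasserman and Watt (2021) survey the area. Eső and White (2004) study how bids respond to added risk. Hu, Matthews and Zou (2018) study efficiency in English auctions of risky assets, and Pease and Whitmeyer (2026) study how bids change with risk aversion. Murto and Välimäki (2015) show that in large common-value auctions the second-price format beats the first-price format under CARA, but not for all concave utilities. These papers address different comparisons from ours.

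The linkage principle is known to fail with multi-unit demand (Perry and Reny, 1999), when information changes the allocation (Board, 2009), and under horizontal differentiation (Chen, Nguyen and Shum, 2026; Echenique and Ho, 2026). Our counterexamples stay inside the symmetric, single-object, affiliated model. They come from preferences alone.

Finally, we borrow two devices. The link between convexity in beliefs and the average effect of information is classical (DeGroot, 1962). The reduction from all break-even lotteries to those with two outcomes underlies the diffidence theorem of Gollier and Kimball (2018). Pease and Whitmeyer (2023) use the same reduction, applied to indifference beliefs, to compare actions.

## 2 Model

A risk-neutral seller offers one object to $n\ge2$ bidders. Values lie in $[0,D]$, and we call $D$ the *stakes*. Bidder $i$ obtains $u(V_i-p)$ if she wins at price $p$ and $u(0)=0$ if she loses. We assume that $u$ is $C^2$ on $[-D,D]$ with $u'>0$, and we write $A=-u''/u'$. We do not assume concavity. If bidders have wealth $w$ and utility of wealth $U$, then $u(x)=U(w+x)-U(w)$.

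An *environment* consists of real random variables $S=(S_1,\dots,S_m)$, $X_0$, and $X_1,\dots,X_n$. Bidder $i$ observes $X_i$, the seller observes $X_0$, and no one observes $S$. We make the following assumptions.

- The variables have a strictly positive density, with finite marginals, with respect to a product measure. For $X_1,\dots,X_n$ this measure is Lebesgue measure on an interval.
- The density is symmetric in $X_1,\dots,X_n$ and log-supermodular, i.e., the variables are *affiliated*.
- $V_i=g(S,X_0,X_i,X_{-i})$, where $g$ is continuous, nondecreasing, and symmetric in $X_{-i}$.
- $\mathbb E[V_1\mid X_0,\dots,X_n]$ is strictly increasing in $X_1$.

Let $Y_1\ge\dots\ge Y_{n-1}$ be the ordered signals of bidder 1's rivals. We use three standard facts (Milgrom and Weber, 1982, Section 3; Karlin and Rinott, 1980).

- **(F1)** The vector $(S,X_0,X_1,Y_1,\dots,Y_{n-1})$ is affiliated.
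- **(F2)** Affiliation survives dropping coordinates and conditioning on the values of coordinates.
- **(F3)** The expectation of a bounded nondecreasing function of an affiliated vector, given the values of some coordinates, is nondecreasing in those values.

### 2.1 Buying Prices

A *lottery* is a probability measure $\mu$ on $[0,D]$. Its *buying price* $B(\mu)$ is the unique $p\in[0,D]$ with $\int u(v-p)\,d\mu(v)=0$. The function $B$ is weakly continuous and strictly increasing in first-order stochastic dominance (FOSD). We write $B(V\mid\cdot)$ for the buying price of a conditional law.

For $I\subseteq\{0,2,\dots,n-1\}$, let $Z_I$ list $X_0$, if $0\in I$, and the $Y_j$ with $j\in I\setminus\{0\}$. Define
$$P_I(t,\zeta)=B(V_1\mid X_1=Y_1=t,\ Z_I=\zeta),\qquad R_I=\mathbb E\big[P_I(Y_1,Z_I)\mid X_1>Y_1\big].$$

Throughout, we use Milgrom and Weber's symmetric equilibria, in which the runner-up bids the price at which she would break even if she were tied with the winner. Expected revenue is therefore $R_I$, with $I$ as follows.

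| | $X_0$ concealed | $X_0$ disclosed |
|---|---|---|
| Second-price | $\varnothing$ | $\{0\}$ |
| English | $\{2,\dots,n-1\}$ | $\{0,2,\dots,n-1\}$ |

These are equilibria for the usual reason. By (F3), a bidder gains from winning at her strongest rival's bid exactly when her signal exceeds that rival's.

**Definition 2.1.** The *linkage principle* holds in a class of environments if, in each of them, disclosure does not lower expected revenue in the second-price auction or in the English auction, and the English auction raises at least as much as the second-price auction.

The classical result, for $u$ defined on $\mathbb R$, is the following.

**Theorem 2.2** (Milgrom and Weber, 1982, Section 8). *If $A$ is a nonnegative constant, the linkage principle holds. Moreover, $B(V)\le\mathbb E\,B(V\mid W)$ for all random pairs $(V,W)$ if and only if $A$ is a nonnegative constant.*

## 3 Main Result

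For a lottery $\mu$ with buying price $p$, define *average risk aversion* by
$$\bar A(\mu)=\frac{\int -u''(v-p)\,d\mu(v)}{\int u'(v-p)\,d\mu(v)}.$$
Given $x<0<y$, exactly one gamble with net outcomes $x$ and $y$ has zero expected utility. Let $\psi=u/u'$, the "fear of ruin" of Aumann and Kurz (1977). Then average risk aversion at that gamble is
$$\bar A(x,y)=\frac{\psi(y)A(x)-\psi(x)A(y)}{\psi(y)-\psi(x)},$$
a weighted average of $A(x)$ and $A(y)$. Given lotteries $\mu_0$ and $\mu_1$, we write $\mu_\theta=(1-\theta)\mu_0+\theta\mu_1$.

**Theorem 3.1.** *Fix $u$ and $D$. The following are equivalent:*

1. *In every environment, disclosure does not lower expected revenue in the second-price auction.*
2. *In every environment, disclosure does not lower expected revenue in the English auction.*
3. *In every environment, the English auction raises at least as much as the second-price auction.*
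4. *Whenever $\mu_1$ FOSD $\mu_0$, the map $\theta\mapsto B(\mu_\theta)$ is convex.*
5. *Whenever $x<0<y$ and $x,y,z$ lie in an interval of length $D$,*
$$\bar A(x,y)\le 2A(z).\tag{1}$$

*If 5 fails, then 1 and 2 fail for every $n\ge2$, and 3 fails for every $n\ge3$, even with independent signals.*

*Proof.* Lemma A.1 gives $5\Rightarrow4$, and Lemma A.3 shows that 4 implies 1, 2 and 3. If 5 fails, Lemma A.1 produces an ordered pair of lotteries along which $B$ is strictly concave. Lemma A.4 turns this pair into counterexamples to 1, 2 and 3. The lemmas are proved in Appendix A.1. ∎

Property 5 makes no reference to signals or to the number of bidders. It takes a simpler form if the seller wants advice that does not depend on the bidders' wealth.

**Corollary 3.2.** *Let $U:\mathbb R\to\mathbb R$ be $C^2$ with $U'>0$, and let $A_U=-U''/U'$. The linkage principle holds at stakes $D$ for every wealth level if and only if $A_U(c)\le2A_U(c')$ whenever $|c-c'|\le D$. It holds at all stakes and wealth levels if and only if*
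$$\sup A_U\le2\inf A_U.$$

*Proof.* The condition is sufficient because $\bar A(x,y)$ is an average of $A(x)$ and $A(y)$. For necessity, let $x\uparrow0$ and $y\downarrow0$ in (1). This gives $A_U(w)\le2A_U(w+z)$ for $|z|<D$, and continuity covers $|z|=D$. ∎

For example, $-e^{-c}-e^{-2c}$ satisfies the linkage principle at all stakes and wealth levels, while $-e^{-c}-e^{-3c}$ does not. Both have strictly decreasing absolute risk aversion.

Boundedness of values is inessential when $\sup A_U\le 2\inf A_U$. For nonnegative values with finite conditional means, apply Lemma A.3 to $\min\{V_i,D\}$, let $D\to\infty$, and use monotone convergence. Thus the corollary contains the first half of Theorem 2.2.

### 3.1 Intuition

To see where the number two comes from, we compute the curvature of the buying price. Fix distinct $\mu_0$ and $\mu_1$, and let $\nu=\mu_1-\mu_0$ and $\varphi(\theta)=B(\mu_\theta)$. For a function $H$, write
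$$\langle H\rangle_\theta=\int H(v-\varphi(\theta))\,d\mu_\theta(v),\qquad\langle H\rangle_\nu=\int H(v-\varphi(\theta))\,d\nu(v).$$

**Proposition 3.3.** *On $(0,1)$, $\varphi$ is $C^2$ and*
$$\varphi''=\frac{\langle u\rangle_\nu}{\langle u'\rangle_\theta^{2}}\Big(-2\langle u'\rangle_\nu-\bar A(\mu_\theta)\langle u\rangle_\nu\Big).\tag{2}$$

*Proof.* For $\theta\in(0,1)$ we have $\varphi(\theta)\in(0,D)$, and the implicit function theorem applies to $\langle u\rangle_\theta=0$. Differentiating once gives $\varphi'\langle u'\rangle_\theta=\langle u\rangle_\nu$. Differentiating again gives
$$\varphi''\langle u'\rangle_\theta=-2\varphi'\langle u'\rangle_\nu+(\varphi')^2\langle u''\rangle_\theta.$$
Substituting for $\varphi'$ yields (2). ∎

Suppose that good news moves a little probability from the net outcome $z$ to one just above it. Then (2) reads
$$\varphi''\approx(\varphi')^2\,\big[A(z)+A(z)-\bar A\big].$$
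Each term has a meaning. As good news accumulates the price rises, so the bidder is poorer and values the next improvement more. This is the first $A(z)$. The improvement itself lowers her expected marginal utility of money, which is the second $A(z)$. Against these, the higher price raises her marginal utility of money at every outcome, which is $-\bar A$. Under CARA, two equal forces favor disclosure and only one opposes it, so there is room to spare.

Formula (2) also explains the second half of Theorem 2.2. If news is unrestricted, it can change risk while leaving expected utility nearly fixed. Then $\langle u\rangle_\nu$ is small and of either sign, and convexity forces $\langle u'\rangle_\nu=0$ whenever $\langle u\rangle_\nu=0$. That makes $u'$ affine in $u$, which is CARA. Affiliation rules out such news.

## 4 Further Results

### 4.1 Common Values

An environment has *common values* if $V_1=\dots=V_n=S_1$, so that the value is itself one of the affiliated variables. The leading case is the *mineral-rights* model, in which signals are independent given the value. News now moves beliefs in the likelihood-ratio order: $\mu_1$ dominates $\mu_0$ if they have densities with $f_1(v')f_0(v)\ge f_1(v)f_0(v')$ for all $v'>v$.

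**Theorem 4.1.** *Fix $u$ and $D$. The following are equivalent:*

1. *The linkage principle holds in all common-value environments.*
2. *Whenever $\mu_1$ likelihood-ratio dominates $\mu_0$, the map $\theta\mapsto B(\mu_\theta)$ is convex.*
3. *For every $V\sim\mu$ with at most four outcomes, and every $k$ with $0<\mathbb P(V>k)<1$,*
$$\bar A(\mu)\le2\,\frac{\operatorname{Cov}\big(\mathbf 1_{\{V>k\}},\,-u'(V-B(\mu))\big)}{\operatorname{Cov}\big(\mathbf 1_{\{V>k\}},\,u(V-B(\mu))\big)}.\tag{3}$$

*If 3 fails, then each of the three parts of the linkage principle fails in a mineral-rights environment.*

*Proof.* See Appendix A.2. ∎

For the most widely used family of utilities, this criterion can be solved exactly.

**Theorem 4.2.** *Let bidders have wealth $w$ and constant relative risk aversion $\gamma>0$. The linkage principle holds in all common-value environments with $D<w$ if and only if $\gamma\le2$. If $\gamma>2$, each of its three parts fails in a mineral-rights environment with three possible values.*

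*Proof.* See Appendix A.3. ∎

Logarithmic bidders, for instance, obey the linkage principle for any common-value object they can surely afford. This is so even though their absolute risk aversion may vary by an arbitrarily large factor over the relevant outcomes.

### 4.2 First-Price Auctions

With risk-neutral bidders, disclosure also weakly raises revenue in the first-price auction (Milgrom and Weber, 1982). This part of the theory tolerates no risk aversion at all.

**Proposition 4.3.** *Let $u$ be concave and not affine on $[0,D]$. There is a two-bidder environment with private values in which disclosure strictly lowers expected revenue in the symmetric increasing equilibrium of the first-price auction.*

*Proof.* See Appendix A.4. ∎

Hence, among smooth concave utilities of wealth, disclosure is harmless in first-price auctions at all wealth levels only under risk neutrality. The logic is familiar from Maskin and Riley (1984) and Matthews (1987). In the limiting case of our example, disclosure leaves each bidder's expected utility and the allocation unchanged, but it makes her payoff riskier. She must then receive more money on average, and that money comes from the seller.

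## 5 Applications

### 5.1 Moderate Stakes

Arrow (1971) proposed that absolute risk aversion decreases with wealth and relative risk aversion increases. These hypotheses suffice when the stakes are moderate.

**Proposition 5.1.** *Let $U$ be $C^2$ and concave on $(0,\infty)$ with $U'>0$, $A_U(c)$ nonincreasing, and $cA_U(c)$ nondecreasing. If $D\le w/2$, the linkage principle holds in every environment. If $w/2<D<w$, it fails for CRRA utility with $\gamma$ large enough.*

*Proof.* Let $D\le w/2$. The wealth levels in (1) lie in an interval $[c,c+D]$ with $c\ge w-D\ge D$. On it, $A_U$ is largest at $c$ and smallest at $c+D$, and
$$A_U(c)\le\frac{c+D}{c}A_U(c+D)\le2A_U(c+D).$$
So (1) holds.

For the second claim, normalize $w=1$ and put $s=1+x$ and $T=1+y$. Under CRRA, $\psi(c-1)=(c^\gamma-c)/(\gamma-1)$, which is read as $c\log c$ when $\gamma=1$. With $z=y$, inequality (1) becomes
$$\frac{T^\gamma-T}{\gamma-1}\Big(\frac Ts-2\Big)\le\frac{s-s^\gamma}{\gamma-1}.\tag{4}$$
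If $D>1/2$, choose $s\in(1-D,D)$ and $T=s+D$. Then $T>1$ and $T>2s$, so (4) fails for large $\gamma$. ∎

### 5.2 High Stakes

Outside of common values, no CRRA utility obeys the linkage principle at all affordable stakes.

**Proposition 5.2.** *For each $\gamma>0$, the linkage principle fails in some environment once $D<w$ is close enough to $w$. For $\gamma=2$, it holds in every environment if and only if $D\le4w/5$.*

*Proof.* Normalize $w=1$. Put $T=1+s$ in (4) and let $s\downarrow0$. The left side tends to $1$ and the right side to $0$. So (4) fails for small $s$, and it still fails when $T$ is lowered slightly to make $T-s<1$.

For $\gamma=2$, a direct calculation gives
$$\bar A(x,y)=2\Big(\frac1s+\frac1T-\frac1{s+T-1}\Big),$$
which increases in $T$. As $A$ decreases, the binding case of (1) is $y=z=x+D$. It reduces to $s^2-Ds+D(1-D)\ge0$ for $s\in(1-D,1)$. If $D\le4/5$, the discriminant $D(5D-4)$ is nonpositive. Otherwise, $s=D/2$ gives a violation. ∎

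### 5.3 Partial Disclosure

Suppose the seller can commit to release any garbling of $X_0$.

**Corollary 5.3.** *Under Property 5 of Theorem 3.1, full disclosure maximizes expected revenue in both the second-price and the English auction. With common values, Property 3 of Theorem 4.1 suffices.*

*Proof.* Conditioning on the seller's message changes only the marginal law of $X_0$, so it preserves affiliation. The proof of Lemma A.3 therefore applies with the message added to the conditioning variables. It shows that revealing $X_0$ after the message weakly raises revenue. Once $X_0$ is known, the message has no effect on bids. ∎

## 6 Discussion

The restriction to CARA in the classical theory suggests that the linkage principle cannot survive wealth effects. For second-price and English auctions it can. Affiliated information moves beliefs in an ordered way, and in those directions the buying price is convex for a broad class of utilities. The exact limit is a factor of two in absolute risk aversion.

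Our results concern the sign of revenue differences, uniformly over a class of environments. When our conditions fail, disclosure may still help in a given auction, because the gain from affiliation can outweigh the wealth effect. We have also kept the assumption that bidders share one utility function and one wealth level. Without it, information changes who wins, and the allocation effect of Board (2009) enters as well.

## A Omitted Proofs

### A.1 Theorem 3.1 Proof

**Lemma A.1.** *Property 5 implies Property 4. If Property 5 fails, there are lotteries such that $\mu_1$ FOSD $\mu_0$ and $\varphi$ is strictly concave on $[0,1]$.*

*Proof.* Let $\mu_1\ne\mu_0$ dominate $\mu_0$, with cdfs $F_1\le F_0$, so that $\langle u\rangle_\nu>0$. Fix $\theta\in(0,1)$ and let $p=\varphi(\theta)\in(0,D)$. Integrating by parts in (2), $\varphi''(\theta)$ has the sign of
$$\int_0^D\big[2A(v-p)-\bar A(\mu_\theta)\big]\,u'(v-p)\,\big[F_0(v)-F_1(v)\big]\,dv.\tag{5}$$

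Assume Property 5. Let $a$ be the minimum of $A$ on $[-p,D-p]$, and let $G=-u''-2au'$. For $-p\le x<0<y\le D-p$, the inequality $\bar A(x,y)\le2a$ says that $u(y)G(x)-u(x)G(y)\le0$. Equivalently,
$$\frac{G(y)}{u(y)}\le\frac{G(x)}{u(x)}.$$
Choose $\lambda$ between the supremum of the left side and the infimum of the right side. Then $G\le\lambda u$ on $[-p,D-p]$, including at $0$ by continuity. Hence $\langle G\rangle_\theta\le\lambda\langle u\rangle_\theta=0$, that is, $\bar A(\mu_\theta)\le2a$. So (5) is nonnegative and $\varphi$ is convex.

Now suppose that (1) fails at $(x,y,z)$. Put $p=-\min\{x,z\}$, so that $x+p$, $y+p$ and $z+p$ lie in $[0,D]$. Let $\rho$ be the lottery on $\{x+p,y+p\}$ with buying price $p$. Take a nondegenerate interval $[v_0,v_1]\subseteq[0,D]$ containing $z+p$, and set
$$\mu_j=(1-\varepsilon)\rho+\varepsilon\delta_{v_j},\qquad j=0,1.$$
As $\varepsilon\to0$, $\varphi(\theta)\to p$ and $\bar A(\mu_\theta)\to\bar A(x,y)>2A(z)$, uniformly in $\theta$. If $\varepsilon$ and the interval are small, the first bracket in (5) is therefore negative on $[v_0,v_1]$ for every $\theta$. Since $F_0-F_1=\varepsilon\mathbf 1_{[v_0,v_1)}$, we have $\varphi''<0$ on $(0,1)$. ∎

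In the next lemma, $\preceq$ is either FOSD or the likelihood-ratio order.

**Lemma A.2.** *Suppose $\theta\mapsto B(\mu_\theta)$ is convex whenever $\mu_0\preceq\mu_1$. Let $V\in[0,D]$ and $W\in\mathbb R$ be random variables such that*
$$\operatorname{law}(V\mid W\in K)\preceq\operatorname{law}(V\mid W\in K')$$
*whenever $K<K'$ are intervals of positive probability. Then $B(V)\le\mathbb E\,B(V\mid W)$.*

*Proof.* Partition $\mathbb R$ into intervals $K_1<\dots<K_r$, merging any null interval with a neighbor. The law of $V$ given $W\in K_1\cup\dots\cup K_j$ is a mixture of its laws given $W\in K_1\cup\dots\cup K_{j-1}$ and given $W\in K_j$. These two laws are ordered, so convexity and induction on $j$ give
$$B(V)\le\sum_j\mathbb P(W\in K_j)\,B(V\mid W\in K_j).$$
Take a refining sequence of partitions that generates the Borel sets. By martingale convergence, applied to a countable dense set of continuous test functions, the conditional laws converge weakly to $\operatorname{law}(V\mid W)$ almost surely. As $B$ is bounded and continuous, the inequality passes to the limit. ∎

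**Lemma A.3.** *If $B$ is convex along FOSD-ordered pairs, then $R_I\le R_J$ whenever $I\subseteq J$, in every environment. With common values, convexity along likelihood-ratio-ordered pairs suffices.*

*Proof.* It is enough to treat the case in which $Z_J$ consists of $Z_I$ and one more variable $W$. Condition on $X_1=Y_1=t$ and $Z_I=\zeta$. By (F1) and (F2), the remaining variables are affiliated, and $V_1$ is a nondecreasing function of them. By (F3), the law of $V_1$ given $W$ increases with $W$ in FOSD. So the hypothesis of Lemma A.2 holds for FOSD, and $P_J(t,\zeta,\cdot)$ is nondecreasing.

With common values, $(V_1,W)$ is itself affiliated by (F2). Integrating the affiliation inequality over $K\times K'$ gives the hypothesis of Lemma A.2 for the likelihood-ratio order.

In either case, for $t'>t$,
$$\begin{aligned}
P_I(t,\zeta)&\le\mathbb E\big[P_J(t,\zeta,W)\mid X_1=t,\ Y_1=t,\ Z_I=\zeta\big]\\
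&\le\mathbb E\big[P_J(t,\zeta,W)\mid X_1=t',\ Y_1=t,\ Z_I=\zeta\big].
\end{aligned}$$
The first inequality is Lemma A.2 and the second is (F3). Integrate over $(X_1,Y_1,Z_I)$ conditional on $X_1>Y_1$. ∎

**Lemma A.4.** *Suppose $\mu_1$ FOSD $\mu_0$ and $\varphi$ is strictly concave on $[0,1]$. Then Properties 1 and 2 fail for every $n\ge2$, and Property 3 fails for every $n\ge3$.*

*Proof.* Let $q_0\le q_1$ be the quantile functions of $\mu_0$ and $\mu_1$. Let $S,X_0,\dots,X_n$ be independent and uniform on $[0,1]$. For the moment, give every bidder the value
$$(1-\chi)q_0(S)+\chi q_1(S),$$
where $\chi$ is an indicator specified below, and evaluate the formulas for $R_I$.

*Disclosure.* Let $\chi=\mathbf 1\{X_0>1/2\}$. In both formats, revenue is $\varphi(1/2)$ without disclosure and $[\varphi(0)+\varphi(1)]/2<\varphi(1/2)$ with it.

*Formats.* Let $n\ge3$ and $\chi=\mathbf 1\{\min_{i\ge1}X_i>1/2\}$. Condition on $X_1>Y_1=t$. If $t\le1/2$, both prices equal $\varphi(0)$. If $t>1/2$, let
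$$\theta_t=\Big(1-\frac1{2t}\Big)^{n-2}\in(0,1).$$
The price in the second-price auction is $\varphi(\theta_t)$. The price in the English auction is $\varphi(1)$ with probability $\theta_t$ and $\varphi(0)$ otherwise, which is strictly less on average.

It remains to meet the assumptions on $g$. Choose continuous nondecreasing functions $q_0^k\le q_1^k$, with values in $[0,D]$, that converge almost everywhere to $q_0$ and $q_1$. Choose continuous nondecreasing $\chi^k\in[0,1]$, symmetric in the bidders' signals, that converge pointwise to $\chi$. Set
$$V_i=\Big(1-\frac1k\Big)\big[(1-\chi^k)q_0^k(S)+\chi^kq_1^k(S)\big]+\frac DkX_i.$$
This defines an environment. As $k\to\infty$, each conditional law in the definition of $P_I$ converges weakly, so each $R_I$ converges by bounded convergence. The strict inequalities therefore hold for large $k$. ∎

### A.2 Theorem 4.1 Proof

Lemma A.3 gives $2\Rightarrow1$. We prove $3\Rightarrow2$ and then construct the counterexamples. Throughout, $u$ and its derivatives are evaluated at $v-p$, where $p$ is the relevant buying price.

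*Step 1: Property 3 implies (3) for all lotteries.* Suppose $\mu$ violates (3) at $k$. Let $p=B(\mu)$, $H=(k,D]$ and $m=\mu(H)$, and let $r$ be the ratio of covariances in (3). Consider the nonnegative measures $\rho$ that satisfy
$$\int d\rho=1,\qquad\rho(H)=m,\qquad\int u\,d\rho=0,\qquad\int(\mathbf 1_H-m)(u'+ru)\,d\rho=0.$$
Each has buying price $p$ and covariance ratio $r$. It violates (3) exactly when $\int(-u''-2ru')\,d\rho>0$.

By Richter's (1957) theorem, the integrals of finitely many integrable functions can be matched by a finitely supported probability measure. So some finitely supported $\rho$ meets the four constraints and makes the last integral positive. Maximize that integral over measures on this finite support. This is a linear program with four equality constraints, so it has a solution with at most four atoms, contradicting Property 3.

*Step 2: $3\Rightarrow2$.* By Step 1, for every lottery $\mu$,
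$$\operatorname{Cov}_\mu\big(\sigma,\,-2u'-\bar A(\mu)u\big)\ge0\tag{6}$$
when $\sigma=\mathbf 1_{(k,D]}$. Taking limits gives (6) for $\mathbf 1_{[k,D]}$. Integrating over level sets gives it for every bounded nondecreasing $\sigma$.

Let $\mu_1$ likelihood-ratio dominate $\mu_0$, and let $\theta\in(0,1)$. Then $\sigma=d\nu/d\mu_\theta$ is bounded and nondecreasing, with mean zero. So $\langle F\rangle_\nu=\operatorname{Cov}_{\mu_\theta}(\sigma,F)$ for every continuous $F$, and $\langle u\rangle_\nu\ge0$. Now (2) and (6) give $\varphi''(\theta)\ge0$.

*Step 3: counterexamples.* Suppose $\mu$ violates (3) at $k$. Let $V\sim\mu$, $\omega=\mathbf 1\{V>k\}$ and $m=\mathbb P(\omega=1)$. Let $\mu_j$ be the law of $V$ given $\omega=j$. Then $\mu=\mu_m$ and $\langle F\rangle_\nu=\operatorname{Cov}(\omega,F)/[m(1-m)]$ at $\theta=m$. By (2), $\varphi''(m)<0$, so $\varphi$ is strictly concave on an open interval $N\ni m$.

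Let the signals be independent given $V$. Call a signal *blank* if it is uniform on $[0,1]$ regardless of $V$. Call it *coarse* if it is uniform when $\omega=0$ and has density
$$(1-\eta)\mathbf 1_{[0,1/2]}+(1+\eta)\mathbf 1_{(1/2,1]}$$
when $\omega=1$. Every posterior about $V$ has the form $\mu_\theta$, and for small $\eta>0$ every such $\theta$ lies in $N$.

First let $X_0$ be coarse and the bidders' signals blank. Disclosure replaces $m$ by a nondegenerate posterior with mean $m$, so it strictly lowers revenue in both formats.

Next let $n\ge3$, with $X_0$ blank and the bidders' signals coarse. Condition on $X_1>Y_1=t$.

- If $t\le1/2$, the lower signals reveal nothing further about $\omega$, and the two formats give the same price.
- If $t>1/2$, the winner's signal has the same likelihood ratio as $t$. So $(\omega,Y_2,\dots,Y_{n-1})$ has the same law as it does given $X_1=Y_1=t$. The posterior that sets the English price is then a nondegenerate mean-preserving spread of the one that sets the second-price bid, and the English price is strictly lower on average.

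Finally, replace the bidders' densities given $\omega=1$ by positive, strictly increasing densities that converge to them boundedly and pointwise. The result is a mineral-rights environment that meets all our assumptions. Each $R_I$ converges by bounded convergence, so the strict inequalities persist. ∎

### A.3 Theorem 4.2 Proof

Normalize $w=1$. In this proof we write utility as a function of final wealth $c$, so that $u(c)=\int_1^c\xi^{-\gamma}\,d\xi$.

**Sufficiency.** Let $\gamma\le2$ and $D<1$. Take a nondegenerate lottery $\mu$ with buying price $p$. Final wealth $c=1+V-p$ lies in $[s,T]$, where $s=1-p$ and $T=s+D$. Thus
$$0<s<1<T<1+s,\qquad\mathbb Eu(c)=0.$$
Define
$$r=\frac{\mathbb Ec^{-\gamma}-T^{-\gamma}}{u(T)}.$$
We show that the covariance ratio in (3) is at least $r$, and that $\bar A(\mu)\le2r$.

*Step 1: the covariance ratio.* Let $\kappa(c)=\mathbb Eu'-u'(c)-ru(c)$. Then $\mathbb E\kappa=0$ and $\kappa(T)=0$. Since $du'/du=-\gamma/c$ is increasing, $\kappa$ is a concave function of $u(c)$. So $\{\kappa\ge0\}$ is an interval $[c^*,T]$. For nondecreasing $\sigma$,
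$$\operatorname{Cov}(\sigma,\kappa)=\mathbb E\big[(\sigma(c)-\sigma(c^*))\,\kappa(c)\big]\ge0.$$
That is, $\operatorname{Cov}(\sigma,-u')\ge r\operatorname{Cov}(\sigma,u)$.

*Step 2: a pointwise bound.* Define
$$M(c)=c^{-\gamma}-1+\gamma u(c),\qquad N(c)=c^{-\gamma-1}-1+(\gamma+1)u(c).$$
Both vanish at $c=1$, and
$$M'=\gamma c^{-\gamma-1}(c-1),\qquad N'=\Big(1+\frac1\gamma\Big)\Big(1+\frac1c\Big)M'.$$
In particular, $M\ge0$. We claim that
$$N\le CM\ \text{ on }[s,T],\qquad\text{where }C=2+\frac2{\gamma s}.\tag{7}$$

For $c\ge1$ we have $N'\le(2+2/\gamma)M'$, which gives (7). For $c\le1$, it suffices to show that $\Phi(c)=\big(2+\frac2{\gamma c}\big)M(c)-N(c)$ is nonnegative. We have $\Phi(1)=0$ and
$$\Phi'=\frac2{\gamma c^2}(\Psi-M),\qquad\text{where }\Psi(c)=\frac{\gamma(\gamma-1)}2\,c^{-\gamma}(1-c)^2.$$
So it is enough that $\Psi\le M$ on $(0,1]$. If $\gamma\le1$, this holds because $\Psi\le0$. If $1<\gamma\le2$, then $\Psi(1)=M(1)$ and
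$$-\Psi'=(\gamma-1)\Big[c+\frac\gamma2(1-c)\Big]\,\gamma c^{-\gamma-1}(1-c)\le\gamma c^{-\gamma-1}(1-c)=-M'.$$
Hence $\Psi\le M$, which proves (7).

*Step 3: $\bar A(\mu)\le2r$.* Let $\delta=\mathbb EM\ge0$. As $\mathbb Eu=0$, we have $\mathbb Ec^{-\gamma}=1+\delta$, and (7) gives $\mathbb Ec^{-\gamma-1}\le1+C\delta$. Put
$$\epsilon=1-T^{-\gamma}=\gamma\int_1^Tc^{-\gamma-1}\,dc.$$
Since $\bar A(\mu)=\gamma\,\mathbb Ec^{-\gamma-1}/(1+\delta)$ and $r=(\delta+\epsilon)/u(T)$, it suffices to show that
$$\gamma u(T)(1+C\delta)\le2(1+\delta)(\delta+\epsilon)=2\epsilon+2(1+\epsilon)\delta+2\delta^2.$$
We compare coefficients in $\delta$. First, $\gamma u(T)\le T\epsilon\le2\epsilon$. Second,
$$\gamma Cu(T)-2\epsilon=\frac2s\int_1^Tc^{-\gamma}\Big[1+\gamma s\Big(1-\frac1c\Big)\Big]dc\le\frac2s(T-1)\le2,$$
because $1+\gamma s(1-1/c)\le1+\gamma\log c\le c^\gamma$ for $c\ge1$.

Steps 1 and 3 give (3), and Theorem 4.1 yields the linkage principle.

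**Necessity.** Let $\gamma>2$. Fix $\delta\in(0,\gamma/2-1)$ and put $\theta=\delta/(\gamma-1)<1/2$. For small $s>0$, let $T=1+s$. Let final wealth equal $T$ with probability $\theta$, equal $s$ with probability $\pi=\theta u(T)/|u(s)|$, and equal $1$ otherwise. Then $\mathbb Eu=0$.

As $s\downarrow0$, $u(T)/s\to1$ and $\pi s^{-\gamma}\to\delta$. Hence
$$\mathbb Ec^{-\gamma}\to1+\delta,\qquad s\,\bar A\to\frac{\gamma\delta}{1+\delta}.$$
For the cut that isolates the top outcome, the covariance ratio in (3) is $r=(\mathbb Ec^{-\gamma}-T^{-\gamma})/u(T)$, and $sr\to\delta$. Since $\gamma>2(1+\delta)$, we have $\bar A>2r$ for small $s$.

This strict inequality persists if we lower $T$ slightly and adjust $\pi$ to keep $\mathbb Eu=0$. Then $V=c-s$ takes three values in $[0,D]$, with $D=T-s<1$. It has buying price $1-s$ and violates (3). Step 3 of Appendix A.2 completes the proof. ∎

### A.4 Proposition 4.3 Proof

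Let $X_0=j\in\{0,1\}$ with equal probabilities, and fix $0<q_0<q_1<1$. Given $X_0=j$, let $X_1$ and $X_2$ be independent with density
$$f_j=2(1-q_j)\,\mathbf 1_{[0,1/2)}+2q_j\,\mathbf 1_{[1/2,1]}$$
and cdf $F_j$. These variables are affiliated. Values are $V_i=v(X_i)$, with $v$ continuous, strictly increasing, and $v(0)=0$.

*Equilibrium.* Let $F(t\mid x)$ be the cdf of the rival's signal given one's own signal $x$, and given $X_0$ if it is disclosed. Let $h(t\mid x)=\partial_t\log F(t\mid x)$, which is nondecreasing in $x$ by affiliation. The symmetric increasing equilibrium is given by the usual first-order condition,
$$b'(x)=h(x\mid x)\,\psi\big(v(x)-b(x)\big),\qquad b(0)=0.\tag{8}$$
By concavity, $\psi'=1+\psi A\ge1$ on $[0,D]$, so (8) has at most one solution with $0\le b\le v$.

Such a solution is indeed an equilibrium. The derivative in $t$ of type $x$'s payoff from bidding $b(t)$ has the sign of
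$$h(t\mid x)\,\psi\big(v(x)-b(t)\big)-h(t\mid t)\,\psi\big(v(t)-b(t)\big).$$
This is nonnegative for $t<x$ and nonpositive for $t>x$.

Let $\pi_j=q_j/(q_0+q_1)$ and $\bar F=\pi_0F_0+\pi_1F_1$. On $(0,1/2)$, $h(x\mid x)=1/x$ with or without disclosure. On $[1/2,1]$, it equals $F_j'/F_j$ with disclosure and $\bar F'/\bar F$ without.

*A limiting case.* Choose value functions $v_\varepsilon$, with values in $[0,D]$, that equal $\varepsilon x+\psi^{-1}(\varepsilon x)$ on $[0,1/4]$ and converge pointwise to $D\mathbf 1_{[1/2,1]}$ as $\varepsilon\downarrow0$. On $[0,1/4]$, the solution of (8) is $b(x)=\varepsilon x$. On $[1/4,1]$, the right side of (8) is bounded and Lipschitz in $b$, so the solution continues uniquely. It stays below $v_\varepsilon$, because $v_\varepsilon$ is increasing and $\psi(0)=0$. It is therefore strictly increasing.

By Gronwall's inequality, the bids converge uniformly as $\varepsilon\downarrow0$. The limits vanish on $[0,1/2]$. On $[1/2,1]$, with and without disclosure, they are
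$$b_j(x)=D-u^{-1}\big(u(D)\,r_j(x)\big),\qquad\bar b(x)=D-u^{-1}\big(u(D)\,\bar r(x)\big),$$
where $r_j(x)=F_j(1/2)/F_j(x)$ and $\bar r(x)=\bar F(1/2)/\bar F(x)$.

*Revenue.* In the limit, the change in expected revenue from disclosure is
$$2(q_0+q_1)\int_{1/2}^1\bar F(x)\Big[\sum_j\omega_j(x)\,b_j(x)-\bar b(x)\Big]dx,\qquad\omega_j=\frac{\pi_jF_j}{\bar F}.$$
The weights $\omega_j$ are positive, sum to one, and satisfy $\sum_j\omega_jr_j=\bar r$. As $u^{-1}$ is convex, Jensen's inequality makes the bracket nonpositive.

Because $u$ is not affine on $[0,D]$, $u^{-1}$ is not affine on some $[\alpha,\beta]\subset(0,u(D))$. Note that $r_j(1)=1-q_j$. Choose $q_0$ and $q_1$ so that
$$u(D)(1-q_1)<\alpha<\beta<u(D)(1-q_0).$$
Then Jensen's inequality is strict for $x$ near $1$. So disclosure strictly lowers revenue in the limit, and hence for all small $\varepsilon>0$. ∎
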